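\documentclass[12pt,oneside]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\uX}{\underline{X}}
\newcommand{\oS}{\overline{S}}
\newcommand{\osig}{\overline{\sigma}}

\title{How Much Patience Does\\ Self-Enforced Job Matching Require?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

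\begin{abstract}
\noindent
Job matching markets with complementarities or peer effects may have no stable matching. Liu, Wang, and Zhang (2023) show that a dynamically stable matching process exists once firms are sufficiently patient. We determine how patient they must be. We give a closed-form threshold for the discount factor $\delta$ in terms of the number $N$ of firms and workers and one ratio of surpluses, and we show that it is the best possible for every value of these two parameters. No threshold independent of payoffs exists, even with two firms and two workers. If firms can freely absorb extra workers and all cohorts are alike, however, payoffs drop out, and the optimal condition is $\delta^2/(1-\delta)\ge N-3$.
\end{abstract}

\section{Introduction}

In the job matching model of \citet{KC}, firms hire sets of workers at negotiated wages. A stable matching is guaranteed when workers are gross substitutes and do not care who their colleagues are. Without these conditions, even a market with two firms and two workers may have none.

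\citet{LWZ}, henceforth LWZ, show that repetition restores existence. When long-lived firms hire from a new cohort in every period, a no-poaching agreement is self-enforcing for all technologies and preferences, provided that the discount factor $\delta$ is close enough to one. Their theorem does not say how close. In a noncooperative repeated game, too little patience only limits cooperation, because a stage equilibrium can always be repeated. Here it can leave the market with no stable outcome at all.

In this paper, we find the optimal threshold. Let $N$ be the total number of firms and workers in a period. Let $\kappa$ be the ratio, defined in \eqref{eq:kappa}, of the size of the stage surpluses to the smallest amount that any firm can expect to lose from being punished. We prove that all markets with these parameters have a self-enforcing matching process if and only if
\[
\frac{\delta}{1-\delta}\;\ge\;\kappa\cdot\frac{N-3+\sqrt{(N-3)(N+1)}}{2}.
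\]
The last factor lies between $N-3$ and $N-2$. If there are enough jobs for all workers, $N-2$ can be replaced by the size of the larger side of the market. At a slightly higher level of patience, we also characterize all self-enforcing outcomes for a fixed discount factor.

One might hope for a threshold that depends on market size alone. We show that none exists, even if all cohorts are alike and extra workers never reduce surplus. The obstacle is the hiring quota: a profitable firm with few positions can be punished only at the expense of its competitors, who may be too poor to pay. Once such a market has no binding quotas, the condition $\delta^2/(1-\delta)\ge N-3$ suffices regardless of payoffs, and it too is optimal.

The limit argument of LWZ, which uses long minmax phases, is not suited to an exact bound. Our punishments last one period. We choose the wages in that period to keep the sum of the firms' temptations small, and we compensate each firm with future hiring priority. Our converse results cover all matching processes, stationary or not.

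\paragraph{Related Literature.}
The closest work is LWZ. The model, the formula for minmax payoffs, and the use of random serial dictatorship are theirs. \citet{Liu} studies repeated matching without transfers. \citet{AL} develop a general theory of coalitions in repeated games and note that existence can fail when players are impatient, and \citet{ALnote} obtain an optimal penal code for that solution concept. We are not aware of an earlier sharp bound on the patience needed for existence in job matching.

Several of our tools are standard. One-period punishments followed by a reward, and the reduction to one punishment path per player, are due to \citet{A86,A88}. The recursive use of promised values follows \citet{APS}. \citet{GK} use monetary transfers to add up players' incentive constraints. Our firms cannot pay one another, so hiring priority takes the place of money, much as in the bid rotation schemes of \citet{Aoyagi}. Our measure of temptation is the regret that \citet{DHSS} study in static markets. Our extremal markets build on the familiar ``AND--OR'' example of a market without Walrasian equilibrium; see, for instance, \citet{HKMN}.

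\paragraph{An Example.}
Two workers, who care only about wages, arrive in each period. Firm 1 earns \$1 if it hires at least one of them, and firm 2 earns \$1 if it hires both. No static matching is stable. If firm 2 produces without a loss, some worker earns at most \$1/2, and firm 1 poaches her. Otherwise, keeping firm 2 out requires firm 1 to pay at least \$1 in total, and firm 1 would rather employ only the cheaper worker.

Now let $\delta=(\sqrt5-1)/2\approx0.618$, and let the firms take turns hiring at zero wages. The idle firm could gain \$1 by poaching. Its future profits are worth $\delta+\delta^3+\cdots=1$, so it complies if deviating would cost it all of them. This can be arranged. In the period after a deviation, the deviator must hire both workers at \$1 each, and turn-taking then resumes with the deviator going first. It loses \$1 and recovers exactly \$1 in present value. During the punishment no firm can make a profit at the prevailing wages, and a further deviation starts a new punishment. The process is therefore self-enforcing.

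Tossing a fair coin for the right to hire would require $\delta\ge2/3$. Our results show that for $\delta<(\sqrt5-1)/2$, this market has no self-enforcing process of any kind.

\section{Model}

We use the model of LWZ, written in terms of surpluses.

\paragraph{Players.}
A set $\F$ of $n\ge2$ long-lived firms meets a new set $\W$ of $k\ge2$ short-lived workers in each period $t=0,1,\ldots$. Firm $f$ has an integer quota $q_f\ge1$, and a set of workers is \emph{feasible} for $f$ if it has at most $q_f$ members. Put $Q=\sum_fq_f$ and $N=n+k$. Each cohort's type profile $\theta$ is drawn independently from a distribution with finite support $\Theta$. The firms have a common discount factor $\delta\in(0,1)$, and we write
\[
\rho=\frac{\delta}{1-\delta}.
\]

Utilities are quasilinear in wages, and unmatched players get zero. The \emph{surplus} $\chi_f(W,\theta)$ is the revenue of $f$ from employing $W$, plus the nonwage utilities that the members of $W$ get from working together at $f$. Apart from $\chi_f(\emptyset,\theta)=0$ it is unrestricted, so all complementarities and peer effects are allowed.

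\paragraph{Stage Matching.}
A stage matching $m$ gives the firms disjoint feasible sets $A_f$ and specifies their employees' wages. Given $\theta$, choosing wages amounts to choosing the payoff $v_w$ of each employed worker, which we call her \emph{rent}. Unemployed workers have $v_w=0$. With $v(W)=\sum_{w\in W}v_w$, firm $f$ receives
\[
u_f(m,\theta)=\chi_f(A_f,\theta)-v(A_f).
\]
Let $M^\circ(\theta)$ be the set of stage matchings in which all rents are nonnegative.

In a \emph{deviation} from $m$, a firm replaces its workforce by a feasible set, possibly empty, and gives each member $w$ strictly more than $v_w$. The other firms keep their remaining employees at unchanged wages. If the resulting matching differs from $m$, it identifies the deviating firm (LWZ, Lemma 4). The supremum of $f$'s deviation payoffs and $f$'s \emph{regret} are
\[
b_f(m,\theta)=\max_{|W|\le q_f}\{\chi_f(W,\theta)-v(W)\},\qquad r_f(m,\theta)=b_f(m,\theta)-u_f(m,\theta).
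\]
Both are nonnegative. A matching in $M^\circ(\theta)$ is statically stable exactly when all regrets vanish.

\paragraph{Repeated Matching.}
At the start of each period, players observe $\theta$ and an independent public signal that is uniform on $[0,1]$. An \emph{ex ante history} lists past types, signals, and realized matchings. An \emph{ex post history} adds the current type and signal. A \emph{matching process} measurably recommends a stage matching at every ex post history. Firm $f$'s payoff is $(1-\delta)\E\sum_{t\ge0}\delta^tu_f(m_t,\theta_t)$.

A \emph{path} specifies, for each $t$, a matching $m_t\in M^\circ(\theta_t)$ as a function of the types and signals observed so far. Along a path, the present value of $f$'s profits after period $t$ is
\[
X_{f,t}=\E_t\sum_{i\ge1}\delta^i\,u_f(m_{t+i},\theta_{t+i}).
\]
The \emph{outcome} of a process is the sequence of matchings it induces when nobody deviates.

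\paragraph{Self-Enforcing Matching Process.}
A \emph{deviation plan} tells a firm, at every ex post history, either to comply or to carry out some deviation from the recommendation.

\begin{definition}
A matching process is \emph{self-enforcing} if, at every ex post history, (i) its recommendation belongs to $M^\circ(\theta)$, and (ii) no firm can raise its continuation payoff by adopting a deviation plan.
\end{definition}

\section{Results}

\paragraph{Minmax Payoffs.}
The surplus that $f$ can secure after an adversary removes $j$ workers is
\[
\psi_f^j(\theta)=\min_{Y\subseteq\W,\,|Y|\le j}\ \max_{W\subseteq\W\setminus Y,\,|W|\le q_f}\chi_f(W,\theta)\ \ge0.
\]
The firm's maximum payoff is $\ou_f(\theta)=\psi^0_f(\theta)$, and its minmax payoff is $\uu_f(\theta)=\psi_f^Q(\theta)$ (LWZ, Lemma 1). Let $\uu_f^*=\E\,\uu_f$. As in the main text of LWZ, we suppose that every firm has something to lose. Appendix~\ref{app:inactive} reduces the existence problem in an arbitrary market to this case.

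\begin{assumption}\label{as:gap}
$\E[\ou_f-\uu_f]>0$ for every firm $f$.
\end{assumption}

Our bounds involve two parameters. For the first, let
\[
\ochi=\max_{f,\theta}\ou_f(\theta),\qquad
D=\max_{f,\theta}\ \max_{W'\subseteq W,\ |W|\le q_f}\{\chi_f(W',\theta)-\chi_f(W,\theta)\}
\]
be the largest surplus and the largest loss that extra workers can cause. Note that $D=0$ when surpluses are monotone. Define
\begin{equation}\label{eq:kappa}
\Delta=\ochi+D,\qquad \kappa=\frac{\Delta}{\min_f\E[\ou_f-\uu_f]}\ \ge1.
\end{equation}
The second parameter measures the size of the market:
\[
L=\begin{cases}\max\{n,k\}&\text{if }k\le Q,\\ n+Q-1&\text{if }k>Q.\end{cases}
\]
In both cases $n\le L\le N-2$.

\paragraph{Characterization.}
Let $\mathcal U^*$ be the set of firms' expected payoff profiles generated by type-dependent finite lotteries over $M^\circ(\theta)$.

\begin{proposition}\label{prop:char}
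Suppose $\rho\ge L\kappa$.
\begin{enumerate}
\item[(i)] Each firm $f$ receives exactly $\uu_f^*$ in some self-enforcing process. A path is the outcome of a self-enforcing process if and only if, for every firm, date, and realization,
\begin{equation}\label{eq:char}
r_f(m_t,\theta_t)\le X_{f,t}-\rho\,\uu_f^*.
\end{equation}
\item[(ii)] Every $u\in\mathcal U^*$ with $u_f\ge\uu_f^*+\Delta/\rho$ for all $f$ is the payoff profile of a self-enforcing process.
\end{enumerate}
\end{proposition}

Letting $\delta\to1$ in (ii) recovers the folk theorem of LWZ (their Proposition 1(i)), now with an explicit margin of order $1-\delta$.

To see the idea, consider a period in which $f$ is punished. The firms hire the workers that $f$ needs and pay them high rents. Each firm may regret doing so, but the rents can be chosen so that the compensation required totals at most $L\Delta$. The right to choose first in all later periods is worth at least $\rho\Delta/\kappa$ to any firm, over and above its minmax value. Dividing this right covers the total when $\rho\ge L\kappa$. Finally, $f$ overpays one of its own employees until nothing is left of its compensation.

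\paragraph{No-Poaching Agreement.}
In a \emph{serial dictatorship}, the firms move in some order, and each hires at zero rents a feasible set that maximizes its surplus among the workers still available. Under \emph{uniform random serial dictatorship (RSD)}, the order is drawn uniformly in every period.

For an integer $J\ge2$, let $z_J$ be the positive solution of $z^2/(1+z)=J-1$:
\[
z_J=\frac{J-1+\sqrt{(J-1)(J+3)}}{2}\in\Big(J-\frac1J,\ J\Big).
\]
Our main result is the following.

\begin{proposition}\label{prop:exist}
If $\rho\ge z_L\kappa$, a self-enforcing matching process exists. If also $\rho\ge n\kappa$, which is automatic when $k>n$, there is one whose outcome is uniform RSD.
\end{proposition}

This strengthens the existence theorem of LWZ (their Proposition 2). When $k\le Q$, the step from $L$ down to $z_L$ uses the turn-taking of the example. A firm whose turn it is has no regret, so it can be promised less for the future than a firm that is waiting. When $k>Q$, we use a dichotomy. Either punishments that employ one worker fewer are nearly as severe, or some firm stays well above its minmax payoff without any priority.

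\paragraph{Optimality.}
Say that a market has \emph{free disposal} if, for every firm $f$, we have $q_f\ge k$ and $\chi_f(\cdot,\theta)$ is nondecreasing under inclusion for all $\theta$.

\begin{proposition}\label{prop:lower}
Fix $n,k\ge2$ and $\kappa\ge1$. Among the markets with these parameters and with $k\le Q$:
\begin{enumerate}
\item[(i)] There is a market with free disposal that has no self-enforcing process if $\rho<\kappa\max\{z_n,k-1\}$, and none with outcome uniform RSD if $\rho<n\kappa$.
\item[(ii)] There is a market with a single type profile and nondecreasing surpluses that has no self-enforcing process if $\rho<(k-1)\kappa$.
\end{enumerate}
\end{proposition}

Thus both bounds in Proposition~\ref{prop:exist} are exact whenever $k\le n$. Taking $k=2$ and $n=N-2$ in (i), and recalling that $L\le N-2$ in every market, we obtain the statement in the introduction.

\begin{corollary}
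Fix $N\ge4$ and $\kappa\ge1$. Every market with these parameters has a self-enforcing matching process if and only if $\rho\ge z_{N-2}\,\kappa$.
\end{corollary}

If the two sides of the market are fixed separately and $k>n$, our answer is less complete. For $n<k\le Q$, the optimal coefficient of $\kappa$ lies in $[k-1,z_k]$, an interval of length less than one. For $k>Q$, we do not claim that the bound is optimal given $n$ and $Q$.

Part (ii) shows that some dependence on payoffs is unavoidable. For every $\delta<1$, there is a market with two firms, two workers, and no uncertainty that has no self-enforcing process.

\paragraph{Free Disposal.}
The market in part (ii) has a binding quota. With free disposal, differences in scale between firms no longer matter. What matters is only how much each firm's opportunities fluctuate across cohorts:
\[
\nu=\max_f\frac{\max_\theta\ou_f(\theta)}{\E\,\ou_f}.
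\]
We have $1\le\nu\le\kappa$, and $\nu=1$ if there is a single type profile.

\begin{proposition}\label{prop:fd}
\begin{enumerate}
\item[(i)] In a market with free disposal, suppose $\rho\ge z_{N-2}\,\nu$. Then a self-enforcing process exists, and the conclusions of Proposition~\ref{prop:char}(i) hold. If also $\rho\ge n\nu$, which is automatic when $k\ge3$, uniform RSD is a self-enforcing outcome.
\item[(ii)] Fix $n,k\ge2$ and $\nu\ge1$. Suppose that $k=2$ and $\rho<z_{N-2}\,\nu$, or that $\rho<(N-3-3n^{4/5})\nu$. Then some market with free disposal and these parameters has no self-enforcing process.
\end{enumerate}
\end{proposition}

The bound in (i) is therefore exact for every $N$, and it is asymptotically exact as $N\to\infty$ however the players are divided between the two sides. With a single type profile it reads $\delta^2/(1-\delta)\ge N-3$, and the extremal market can be taken to have a single type profile as well.

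The reason for (i) is that a firm that can hire everyone can pay for its own punishment. No firm is then asked for a sacrifice that is out of proportion to its own profits.

\appendix
\section{Appendix}

We omit the arguments $m$ and $\theta$ when they are clear. If $z=z_J$ and $\eps=1/(1+z)$, then
\begin{equation}\label{eq:z}
z=J-\eps,\qquad z\eps=1-\eps,\qquad z(1-\eps)=J-1,\qquad \eps<\tfrac12.
\end{equation}

\subsection{Intermediate Results}

The \emph{value} $X_f$ of a path, or of a process at an ex ante history, is $\rho$ times $f$'s payoff from it. This is the present value of profits computed one period before play starts. Hence
\begin{equation}\label{eq:rec}
X_f=\delta\,\E[u_f+X_f'],
\end{equation}
where $u_f$ is the stage payoff in the first period and $X_f'$ is the value after compliance in that period.

In a self-enforcing process all values lie in $[0,\rho\ochi]$, because a firm can always hire nobody. Let $\uX_f$ be the infimum of $f$'s values over all ex ante histories. Let $\beta_f(\theta)$ be the infimum of $b_f(m,\theta)$ over all matchings $m$ that the process ever recommends at $\theta$.

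\begin{lemma}\label{lem:nec}
In a self-enforcing process, at every ex post history,
\begin{equation}\label{eq:ic}
u_f+X_f'\ge b_f+\uX_f.
\end{equation}
Moreover, $\uX_f\ge\rho\,\E\beta_f\ge\rho\,\uu_f^*\ge0$.
\end{lemma}

\begin{proof}
The firm can obtain a stage payoff arbitrarily close to $b_f$ and comply afterwards, which gives \eqref{eq:ic}. Substituting into \eqref{eq:rec} and taking the infimum gives $\uX_f\ge\delta(\E\beta_f+\uX_f)$, that is, $\uX_f\ge\rho\,\E\beta_f$. At most $Q$ workers have nonzero rents, so $\beta_f\ge\uu_f$.
\end{proof}

For the converse, call a profile $\psi=(\psi_f)$ of nonnegative functions on $\Theta$ a \emph{floor}. Given $\psi$, the \emph{stake} of $f$ in a path with value $X$ is $X_f-\rho\,\E\psi_f$. A path is \emph{enforceable} if $r_f(m_t,\theta_t)\le X_{f,t}-\rho\,\E\psi_f$ for every firm, date, and realization. The floor is \emph{supported} if, for every $f$ and $\theta$, there is $m\in M^\circ(\theta)$ such that:
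\begin{enumerate}
\item[(a)] $f$ employs at least one worker in $m$;
\item[(b)] $b_f(m,\theta)=\psi_f(\theta)$, and this maximum is attained by a set, possibly empty, that contains no employee of $f$;
\item[(c)] some enforceable path gives every firm $g$ a stake of at least $r_g(m,\theta)$.
\end{enumerate}

\begin{lemma}\label{lem:penal}
If $\psi$ is supported, every enforceable path is the outcome of a self-enforcing process, and each firm $f$ receives $\E\psi_f$ in some self-enforcing process.
\end{lemma}

\begin{proof}
Fix $f$ and $\theta$, and take the matching and the path in (a)--(c). Raise the rent of one employee of $f$. This lowers $u_f$ one for one and, by (b), leaves $b_f$ unchanged. For $g\ne f$, it leaves $u_g$ unchanged and weakly lowers $b_g$. We may therefore assume that $r_f$ equals $f$'s stake.

Let $\Pi^f$ be the path that plays this matching for the realized $\theta$ in its first period, and then follows the corresponding path from (c). It is enforceable. By \eqref{eq:rec}, its value to $f$ is $\delta\,\E[\psi_f+\rho\,\E\psi_f]=\rho\,\E\psi_f$.

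Now start with any enforceable path. Whenever a firm $f$ deviates, start $\Pi^f$ in the next period. After any other realized matching, continue the current path. At every ex post history, compliance yields $f$ the present value $u_f+X_f'\ge b_f+\rho\,\E\psi_f$, and the right side bounds what it gets by deviating once. By backward induction, $f$ cannot gain by following a deviation plan for finitely many periods and complying afterwards. Compliance values lie in $[0,\rho\ochi]$, and stage payoffs under any plan are at most $\ochi$. Letting the number of periods grow shows that no plan is profitable. Starting with $\Pi^f$ gives the last claim.
\end{proof}

We use two families of enforceable paths. For a probability vector $x$ on $\F$, let $R(x)$ be the path that plays a serial dictatorship in every period, with the first firm drawn from $x$ and the others ordered uniformly at random. Rents are zero. A firm's predecessors hire at most $Q-1$ workers, so it gets at least $\psi_g^{Q-1}\ge0$, and it gets $\ou_g$ when it is first. Hence $r_g\le\ou_g$ along $R(x)$, and for any floor $\psi\le\psi^{Q-1}$, the stake of $g$ after every period is at least
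\begin{equation}\label{eq:stake}
\rho\,x_g\,\E[\ou_g-\psi_g]+\rho\,(1-x_g)\,\E[\psi_g^{Q-1}-\psi_g].
\end{equation}
The second family, constructed in the next proof, generalizes turn-taking.

\begin{lemma}\label{lem:rot}
Let $J\ge n$, $z=z_J$, and $\eps=1/(1+z)$. Let the numbers $K_g\ge\max_\theta\ou_g(\theta)$ satisfy $\rho\,\E\ou_g\ge zK_g$. Suppose that for every $f$ and $\theta$ there is $m\in M^\circ(\theta)$ in which $f$ employs a worker, $b_f=0$, and
\begin{equation}\label{eq:budget}
\sum_g\max\{r_g/K_g,\ 1-\eps\}\le J-\eps.
\end{equation}
Then the floor $\psi=0$ is supported.
\end{lemma}

\begin{proof}
Raising $K_g$ preserves \eqref{eq:budget}, so assume $\rho\,\E\ou_g=zK_g$. Then $\tau_g(\theta)=\ou_g(\theta)/K_g$ lies in $[0,1]$ and has mean $z/\rho$. Let
\[
\mathcal Y=\Big\{y\in\mathbb R^{\F}:\ y_g\ge1-\eps\text{ for all }g,\ \ \sum_gy_g=z\Big\}.
\]
We construct, for each $y\in\mathcal Y$, an enforceable path with values $K_gy_g$. This suffices. Indeed, (a) is assumed, the empty set gives (b), and by \eqref{eq:budget} some $y\in\mathcal Y$ has $K_gy_g\ge r_g$ for all $g$.

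The set $\mathcal Y$ is a simplex with one vertex $y^h$ for each firm $h$, given by $y^h_g=1-\eps$ for $g\ne h$. In state $y$, use the public signal to draw a vertex from a lottery with mean $y$. If $y^h$ is drawn, firm $h$ hires a surplus-maximizing set at zero rents and no other firm hires. The next state is
\[
y_g'=1-\eps+\eps\,\tau_g(\theta)\quad(g\ne h),\qquad y_h'=z-\sum_{g\ne h}y_g'.
\]
Since $y_h'\ge J-\eps-(n-1)\ge1-\eps$, we have $y'\in\mathcal Y$.

By \eqref{eq:z}, for $g\ne h$,
\[
\delta\,\E y_g'=\delta(1-\eps+\eps z/\rho)=\delta(1-\eps)(1+1/\rho)=1-\eps=y_g^h.
\]
Consequently,
\[
\delta\,\E[\tau_h+y_h']=\delta(z/\rho+z)-(n-1)(1-\eps)=y_h^h.
\]
Thus the bounded promises $K_gy_g$ satisfy \eqref{eq:rec}, and they are the true values. Finally, $r_h=0$, and for $g\ne h$ we have $r_g=K_g\tau_g\le K_gy_g'$. So the path is enforceable.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:char} and \ref{prop:exist}}

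In this subsection we rescale payoffs so that $\Delta=\ochi+D=1$, and we put $z=z_L$ and $\eps=1/(1+z)$. Then $\E[\ou_g-\uu_g]\ge1/\kappa$, and every feasible set has surplus in $[-D,\ochi]$. In particular, $R(x)$ is enforceable if all stakes are at least $1$. We write $a_g=|A_g|$.

\begin{lemma}\label{lem:few}
If $k\le Q$ and $\rho\ge z\kappa$, the floor $\uu=0$ is supported.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:rot} with $J=L=\max\{n,k\}$ and $K_g=1$. Fix $f$, $\theta$, and any worker $w$. Let $h$ be a firm that maximizes $\chi_h(\{w\})$.

\emph{Case 1: $\chi_h(\{w\})\le0$.} Leave $w$ unemployed. Assign the other workers, each at rent $\ochi$, so that exactly $\min\{n,k-1\}$ firms hire, including $f$. This is possible because $k\le Q$. Then $b_g=0$ for every $g$. An idle firm has no regret, and a hiring firm has $r_g\le a_g\ochi+D\le a_g$. If $k-1\ge n$, the left side of \eqref{eq:budget} is at most $k-1$. Otherwise each firm hires at most one worker and some firm is idle, so it is at most $n-\eps$.

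\emph{Case 2: $\chi_h(\{w\})>0$.} Assign all workers so that exactly $\min\{n,k\}$ firms hire, including $f$, and $h$ hires $w$. This is possible because $n\ge2$ and $2\le k\le Q$. Give $w$ the rent $\chi_h(\{w\})$ and all other workers the rent $\ochi$. Again $b_g=0$ and $r_g\le a_g$ for every $g$. In addition,
\[
r_h=(a_h-1)\ochi+\chi_h(\{w\})-\chi_h(A_h)\le a_h-1,
\]
because the difference of surpluses is zero if $a_h=1$ and at most $D$ otherwise. The left side of \eqref{eq:budget} is therefore at most $\sum_g\max\{a_g,1\}-\eps=\max\{n,k\}-\eps$.
\end{proof}

\begin{lemma}\label{lem:many}
Let $k>Q$ and $j\in\{Q-1,Q\}$. For every $f$ and $\theta$, there are a matching $m\in M^\circ(\theta)$ that satisfies (a) and (b) for the floor $\psi^j$, and integers $y_g\ge1$, such that $r_g\le y_g$ for all $g$ and $\sum_gy_g=j+n-1$.
\end{lemma}

\begin{proof}
Let $Y$ attain the minimum that defines $\psi_f^j(\theta)$. Enlarging $Y$ if needed, assume $|Y|=j\ge1$. Distribute $Y$ among the firms with $a_f\ge1$, give each of its members the rent $\ou_f-\psi_f^j\in[0,\ochi]$, and leave the other workers unemployed. A set that meets $Y$ yields $f$ at most $\psi_f^j$, and the best set that avoids $Y$ yields exactly $\psi_f^j$. This proves (a) and (b). The regrets satisfy
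\begin{align*}
r_f&=\ou_f-\chi_f(A_f)+(a_f-1)(\ou_f-\psi_f^j)\le a_f,\\
r_g&\le\ou_g-\chi_g(A_g)+a_g\ochi\le a_g+1\qquad(g\ne f).
\end{align*}
Take $y_f=a_f$ and $y_g=a_g+1$ for $g\ne f$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:char}]
(i) The floor $\uu$ is supported. For $k\le Q$, this is Lemma~\ref{lem:few}. For $k>Q$, apply Lemma~\ref{lem:many} with $j=Q$, so that $\sum_gy_g=L$. By \eqref{eq:stake}, the path $R(y/L)$ gives $g$ a stake of at least $\rho y_g/(L\kappa)\ge y_g\ge1$. It is thus enforceable, and (c) holds. Lemma~\ref{lem:penal} now shows that $\uu_f^*$ is attained and that \eqref{eq:char} is sufficient. Lemma~\ref{lem:nec} shows that \eqref{eq:char} is necessary.

(ii) Take lotteries that generate $u$, and keep their assignments. Write $\chi_f$ for the realized surplus of $f$ and $\chi_f^+$ for its positive part. Rents are nonnegative and $u_f>0$, so
\[
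\E[\chi_f-\chi_f^+]\le0<u_f\le\E\chi_f.
\]
Hence $u_f=\E[\chi_f-\lambda_f\chi_f^+]$ for some $\lambda_f\in[0,1]$. Replace the rents by letting $f$ divide $\lambda_f\chi_f^+$ among its employees. Its stage payoff is then always at least $-D$, so its regret is at most $\Delta$. Repeating these lotteries in every period gives $X_{f,t}-\rho\uu_f^*=\rho(u_f-\uu_f^*)\ge\Delta$, and (i) applies.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:exist}]
By Lemma~\ref{lem:penal}, it suffices to find a supported floor for which uniform RSD is enforceable when $\rho\ge n\kappa$. For the floor $\uu$, uniform RSD gives stakes of at least $\rho/(n\kappa)$, as required. Lemma~\ref{lem:few} thus settles the case $k\le Q$. Suppose $k>Q$.

\emph{Case 1: $\E[\ou_g-\psi_g^{Q-1}]\ge(1-\eps)/\kappa$ for every $g$.} Use the floor $\psi^{Q-1}$. By \eqref{eq:stake} and \eqref{eq:z}, the stake of $g$ in $R(x)$ is at least $z(1-\eps)x_g=(L-1)x_g$. Lemma~\ref{lem:many} with $j=Q-1$ gives $\sum_gy_g=L-1$. So $R(y/(L-1))$ has stakes of at least $y_g\ge1$, and the floor is supported. Uniform RSD is enforceable because $L-1=n+Q-2\ge n$.

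\emph{Case 2: the inequality fails for some firm $h$.} Then $\E[\psi_h^{Q-1}-\uu_h]\ge\eps/\kappa$. Use the floor $\uu$ and Lemma~\ref{lem:many} with $j=Q$. The number $y_{-h}=L-y_h$ lies in $[1,L-1]$. Put $x_g=y_g/z$ for $g\ne h$, and $x_h=1-y_{-h}/z>0$. By \eqref{eq:stake}, each $g\ne h$ has a stake of at least $y_g$ in $R(x)$. The stake of $h$ is at least
\[
zx_h+z\eps(1-x_h)=L-\eps-y_{-h}+\eps y_{-h}\ge y_h.
\]
So $R(x)$ is enforceable and the floor is supported.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Number the firms $1,\ldots,n$. With probability $1-\alpha$ the cohort is \emph{idle}, and all surpluses are zero. With probability $\alpha$ it is \emph{productive}. Firm 1 then has surplus $K\ge1$ from every nonempty set, while each firm $g\ge2$ has surplus $1$ from $\W$ and $0$ from every other set. Let $q_g=k$ for $g\ge2$. For part (i), take $K=1$, $q_1=k$, and $\alpha=1/\kappa$. For part (ii), take $K=\kappa$, $q_1=1$, and $\alpha=1$. In both markets the ratio \eqref{eq:kappa} equals $K/\alpha=\kappa$, and at most one firm has positive surplus in any matching.

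Suppose that a self-enforcing process exists. Write $\zeta=\alpha\rho$, and let $P=v(\W)$ denote total rents.

\medskip\noindent
\emph{Step 1: No matching is stable in a productive period.} Suppose all regrets vanish. If a firm $g\ge2$ hires $\W$, then $P\le1$, so $b_1\ge K-1/k>0=u_1$. Otherwise each $g\ge2$ has $u_g\le0\le b_g$, hence $u_g=b_g=0$. Then $P\ge1$ and firm 1 pays all of it, so $u_1=K-P<K-P/k\le b_1$. Both cases are contradictions.

\medskip\noindent
\emph{Step 2: $\rho\ge(k-1)\kappa$.} For a productive recommendation, let $\sigma=\min\{K,\min_wv_w\}$, so that $b_1=K-\sigma$. Let $\osig$ be the supremum of $\sigma$ over these recommendations. Lemma~\ref{lem:nec} gives $\uX_1\ge\zeta(K-\osig)$. Since at most one firm produces, all values satisfy $X_1/K+\sum_{g\ge2}X_g\le\zeta$. Adding the inequalities \eqref{eq:ic} with the same weights yields
\begin{equation}\label{eq:sumreg}
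r_1/K+\sum_{g\ge2}r_g\le\zeta\osig/K.
\end{equation}
By Step 1, $\osig>0$.

We claim that the left side of \eqref{eq:sumreg} is at least $(k-1)\sigma$. We may assume $\sigma>0$, so that all workers are employed. If $K=1$, the left side is at least
\[
b_1-\sum_fu_f\ge(1-\sigma)-(1-k\sigma)=(k-1)\sigma.
\]
If $q_1=1$ and firm 1 hires a worker, the other firms produce nothing and pay at least $(k-1)\sigma$. If $q_1=1$ and firm 1 hires nobody, then $r_1/K\ge1-\sigma$ and $\sum_{g\ge2}r_g\ge k\sigma-1$. This proves the claim. Taking the supremum in \eqref{eq:sumreg} gives $\zeta\ge(k-1)K$, as required. This completes part (ii).

\medskip\noindent
\emph{Step 3: In the market of part (i), $\rho\ge z_n\kappa$.} Let $T=\sum_fu_f$, and let $\overline T\le1$ be its supremum over productive recommendations. Let $\oS$ and $\oS_{-f}$ be the suprema of $\sum_gX_g$ and $\sum_{g\ne f}X_g$ over ex ante histories. Since $T\le0$ in idle periods, $\oS\le\zeta\overline T$. If $\overline T\le0$, all values and hence all regrets are zero, contrary to Step 1. So $\overline T>0$.

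In a productive period any firm could hire everyone, so $b_f\ge1-P\ge T$ for every $f$. By \eqref{eq:ic},
\[
\sum_{g\ne f}(u_g+X_g')\le T+\oS-b_f\le\oS.
\]
In an idle period the left side is at most $\oS_{-f}$. Now \eqref{eq:rec} gives $\oS_{-f}\le\delta\alpha\oS+\delta(1-\alpha)\oS_{-f}$, so
\[
\oS_{-f}\le\frac{\zeta}{1+\zeta}\,\oS\le\frac{\zeta^2}{1+\zeta}\,\overline T.
\]
At any productive recommendation, there is a firm $f$ such that $u_g\le0$ for all $g\ne f$. By \eqref{eq:ic}, each of these firms has $X_g'\ge b_g\ge T$, so $(n-1)T\le\oS_{-f}$. Taking the supremum and dividing by $\overline T$ gives $\zeta^2/(1+\zeta)\ge n-1$. Thus $\zeta\ge z_n$.

Finally, under uniform RSD each firm in this market has value $\zeta/n$. In a productive period, a firm that is not first has regret $1$. So \eqref{eq:ic} requires $\zeta\ge n$. \qed

\subsection{Proof of Proposition \ref{prop:fd}}

\begin{proof}[\bf Proof of part (i)]
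Here $\uu=0$, all surpluses are nonnegative, and $\ou_g=\chi_g(\W)$. We apply Lemma~\ref{lem:rot} with $J=N-2$ and $K_g=\max_\theta\ou_g(\theta)$. Fix $f$, $\theta$, and a firm $h\ne f$, and put $V=\ou_f(\theta)$. Only $f$ and $h$ will hire. A firm $g$ that hires nobody has $r_g\le K_g$, so it contributes at most $1$ to \eqref{eq:budget}. It therefore suffices that $f$ and $h$ together contribute at most $k-\eps$. In each of the following cases, $f$ hires and $b_f=0$.

\emph{Case 1: $\chi_f(\{w\})\le V/2$ for all $w$.} Let $f$ hire everyone at rent $V/2$. Then $r_f=(k/2-1)V$, so $f$ contributes at most $k-1-\eps$, and $h$ at most $1$.

\emph{Case 2: $\chi_f(\{w\})>V/2$ for some $w$, and $V\le K_h$.} Let $f$ hire $w$ and let $h$ hire the rest, all at rent $V$. Then $r_f\le V/2$, so $f$ contributes $1-\eps$. Also $r_h\le(K_h-V)+(k-1)V\le(k-1)K_h$, so $h$ contributes at most $k-1$.

\emph{Case 3: $V>K_h$.} Let $f$ hire everyone at rent $V$. Then $r_f=(k-1)V$ and $r_h=0$, so the contributions are at most $k-1$ and $1-\eps$.

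The floor $\uu$ is thus supported, and Lemmas~\ref{lem:nec} and~\ref{lem:penal} give existence and the characterization. If $\rho\ge n\nu$, uniform RSD gives $g$ a stake of at least $\rho\,\E\ou_g/n\ge K_g$, so it is enforceable.
\end{proof}

\begin{proof}[\bf Proof of part (ii)]
Put $\alpha=1/\nu$ and $\zeta=\alpha\rho$. The market of Proposition~\ref{prop:lower}(i) has $\nu=\kappa$, so it gives nonexistence whenever $\zeta<\max\{z_n,k-1\}$. This proves the statement for $k=2$. It also proves the second statement when $k<n^{4/5}$, because then $N-3-3n^{4/5}<z_n$.

Suppose $k\ge n^{4/5}$, and put $c=k^{-1/4}$ and $H=(n-1)(1-3c)-1$. Then $N-3-3n^{4/5}\le k-1+H$, so it remains to treat $k-1\le\zeta<k-1+H$. In this range we can choose $\lambda\in(0,1)$ with
\begin{equation}\label{eq:lambda}
\zeta-(k-1)\le\zeta\lambda<H.
\end{equation}

Let $s$ be the largest integer with $\binom s2\le k$. Then $s\ge2$ and $2s^2\ge s(s+1)>2k$, so $s>\sqrt k$. Identify $\binom s2$ of the workers with the edges of a complete graph on $s$ vertices. A \emph{star} is the set of edges at one vertex. Any two stars meet, and each worker belongs to at most two of the $s$ stars.

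All quotas equal $k$. The cohort is idle with probability $1-\alpha$. With probability $\alpha(1-\lambda)$ it has type I: firm 1 gets $1$ from every nonempty set, and each other firm gets $c$ from $\W$. With probability $\alpha\lambda$ it has type II: firm 1 gets $1$ from $\W$, and each other firm gets $c$ from every set that contains a star. All remaining surpluses are zero. This market has free disposal and the prescribed $\nu$, and at most one firm produces in any matching. Suppose that it has a self-enforcing process, and define $P$, $T$, and $\oS$ as in the proof of Proposition~\ref{prop:lower}.

At a type I recommendation, put $\sigma=\min\{1,\min_wv_w\}$, and let $\osig$ be its supremum. Then $b_1=1-\sigma$ and $T\le1-k\sigma$, and Lemma~\ref{lem:nec} gives $\uX_1\ge\zeta(1-\lambda)(1-\osig)$. Adding \eqref{eq:ic} over firms, taking the supremum, and using \eqref{eq:lambda}, we obtain
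\begin{equation}\label{eq:Slow}
\oS\ge(k-1)\osig+\zeta(1-\lambda)(1-\osig)\ge\zeta(1-\lambda).
\end{equation}

Write $Z_f=u_f+X_f'$, and let $\overline Z$ be the supremum of $\sum_fZ_f$ over ex post histories with current type II. This sum is at most $\oS$ in idle periods and at most $1+\oS$ at type I. So \eqref{eq:rec} gives
\[
\oS\le\zeta(1-\lambda)+\zeta\lambda(\overline Z-\oS).
\]
Together with \eqref{eq:Slow}, this implies $\overline Z\ge\oS$.

For $\eta>0$, choose a type II history with $\sum_fZ_f\ge\oS-\eta$. There $1-P\ge T\ge-\eta$, so some star has total rent at most $2(1+\eta)/s$. By \eqref{eq:ic}, $Z_g\ge c-2(1+\eta)/s$ for all $g\ge2$. Because at most one firm produces in each period, $Z_1+\sum_{g\ge2}Z_g/c\le1+\zeta$. Therefore
\[
\oS-\eta\le\sum_fZ_f\le1+\zeta-\Big(\frac1c-1\Big)(n-1)\Big(c-\frac{2(1+\eta)}s\Big).
\]
Let $\eta\to0$, and use \eqref{eq:Slow} and $2/(sc)\le2c$. We get
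\[
\zeta\lambda\ge(n-1)(1-c)(1-2c)-1\ge H,
\]
which contradicts \eqref{eq:lambda}.
\end{proof}

\subsection{Relaxing Assumption \ref{as:gap}}\label{app:inactive}

We follow the elimination procedure in the online appendix of LWZ. Start with $G=\F$, and write $Q(G)=\sum_{g\in G}q_g$. As long as some $f\in G$ has $\psi_f^{Q(G)}(\theta)=\ou_f(\theta)$ for all $\theta$, delete it from $G$. The market formed by the surviving firms satisfies Assumption~\ref{as:gap}. If at least two firms survive, apply our constructions to that market. If just one survives, let it always hire a surplus-maximizing set at zero rents.

Extend each recommendation by letting the deleted firms choose, in reverse order of deletion, surplus-maximizing sets of unemployed workers at zero rents. Ignore their deviations. When a deleted firm $f$ chooses, the only firms that have hired are those that were in $G$ when $f$ was deleted. It therefore receives $\ou_f(\theta)$ in every period and cannot gain by deviating. No rent changes, so the payoffs and regrets of the surviving firms are unaffected.

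The existence bounds in Propositions~\ref{prop:exist} and~\ref{prop:fd}(i) thus hold without Assumption~\ref{as:gap}, with all parameters computed for the surviving firms and with RSD played among them. If at most one firm survives, a self-enforcing process exists for every $\delta$.

\end{document}
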